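\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\kin}{k^{in}}
\newcommand{\kout}{k^{out}}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Submodular Stochastic Probing on $k$ Matroids:\\ The Optimal Ratio $4/k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In stochastic probing, each element is active with a known probability, its state is revealed only by a probe, and an active element that is probed must be kept. The probed elements must be independent in $\kout$ outer matroids and the kept ones in $\kin$ inner matroids. Known algorithms guarantee at most about $1/(\kin+\kout)$ of the value of the best adaptive policy, and the relaxation they round allows no more. We determine the best possible leading constant when one family of matroids is much larger than the other. For a monotone submodular objective, $k$ arbitrary matroids of one kind and $o(k)$ of the other, we give a polynomial-time $(4-\eps)/k$-approximation. The smaller family must consist of partition matroids, unless the probabilities lie within a constant factor of each other. The constant $4$ is optimal even when all probabilities are $1$. In particular, we settle the asymptotic approximability of sequential posted pricing under $k$ matroids. The proof combines a relaxation by short adaptive policies with a martingale rounding rule that selects each probe before its outcome is known.
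\end{abstract}

\section{Introduction}

Many allocation decisions are made before it is known whether they can be carried out. An offer may be refused, and a proposed exchange may fail a medical test. As in the work of Dean, Goemans and Vondr\'ak~\cite{DGV}, a solution is then a policy, and the benchmark is the best adaptive policy. Gupta and Nagarajan~\cite{GN} collected several such problems in one model, which Adamczyk, Sviridenko and Ward~\cite{ASW} extended to submodular objectives.

In this model, each element $e$ of an $n$-element set $E$ is independently active with probability $p_e>0$. There are $\kin\ge0$ inner and $\kout\ge1$ outer matroids on $E$, and a monotone submodular function $f$ with $f(\emptyset)=0$. All are given by oracles. A policy maintains the set $Q$ of probed elements and the set $S\subseteq Q$ of those found active. It may probe a new element $e$ only if $Q\cup\{e\}$ is independent in every outer matroid and $S\cup\{e\}$ is independent in every inner one. We write $\OPT$ for the largest value of $\Ex[f(S)]$ over all policies.

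Let $K=\kin+\kout$. The algorithm of~\cite{ASW} obtains $\OPT/K$ for linear $f$, and $(1-1/e)\OPT/(K+1)$ in general. It rounds a relaxation whose integrality gap is at least $K-1$ for infinitely many $K$, even when all $p_e=1$~\cite{CL}. For that deterministic case, with linear $f$, Hajiaghayi and Mittal~\cite{HM} recently proved that the best ratio is $(4+o(1))/K$. Their algorithm inspects candidate sets, commits to cheap ones, and repairs the result afterwards. A probing policy cannot choose the set it will receive, and cannot give an element back. This raises the question of whether uncertainty and commitment cost a further constant factor.

\subsection{Our results}

We show that they do not when one kind of constraint dominates. Designate either the inner or the outer matroids as \emph{major}, and the others as \emph{minor}. Let $k$ be the number of major matroids, and let $\ell\ge1$ bound the number of minor ones. Put $\rho=1$ if all minor matroids are partition matroids, with arbitrary capacities, and $\rho=\max_e p_e/\min_e p_e$ otherwise.

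\begin{thm}\label{thm:main}
For every $\eps>0$ there are a constant $C$ and a randomized policy for monotone submodular stochastic probing with
\[
\Ex[f(S)]\ \ge\ \frac{\OPT}{(1/4+\eps)\,k+C\rho\,\ell}.
\]
Its expected running time is polynomial, with a degree that depends only on $\eps$.
\end{thm}

To our knowledge, no guarantee better than $(1+o(1))/k$ was known for $k$ inner matroids, even for linear objectives and partition matroids.

Hajiaghayi and Mittal~\cite[Theorems 1.3 and 1.5]{HM} prove the following for every $\eps>0$ and all large $k$. Approximating unweighted $k$-matroid intersection within a factor $k/(4+\eps)$ is NP-hard under randomized reductions, already for partition matroids. It is also impossible for randomized algorithms that make polynomially many independence queries. When all $p_e=1$, inner and outer constraints coincide, so these bounds apply to either choice of major family.

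\begin{cor}
If $\rho\ell=o(k)$, the best ratio achievable in randomized polynomial time is $(4+o(1))/k$. The impossibility statement is unconditional in the oracle model. For explicit partition matroids it holds unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{cor}

Two questions remain open. Theorem~\ref{thm:main} gives no improvement when $\kin$ and $\kout$ are comparable. We also do not know whether the factor $\rho$ is needed.

\subsection{Applications}

\paragraph*{Sequential posted pricing \cite{CHMS}}
A seller makes take-it-or-leave-it offers to buyers with independent values of finite support, and the buyers served must be independent in $k$ matroids. This is a probing problem on buyer--price pairs~\cite{GN}. A single outer partition matroid allows one offer per buyer, so correlations between offers to the same buyer play no role. For large $k$, Theorem~\ref{thm:main} earns a $(4-\eps)/k$ fraction of the revenue of the best sequential mechanism, which may choose its order and prices adaptively. The constant is optimal. Our benchmark is weaker than the optimal auction, against which~\cite{ASW} obtains $1/(k+1)$.

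\paragraph*{Stochastic submodular maximization \cite{AN}}
With no inner constraints and $k$ outer matroids we have $\rho=\ell=1$. Hence the threshold against the optimal adaptive policy is again $(4+o(1))/k$, for arbitrary probabilities.

\subsection{Related work}

Random-order contention resolution gives guarantees $1/(k+1)$~\cite{AW} and $(1-e^{-k})/k$~\cite{MNV} for $k$ matroids, relative to the standard relaxation. Probing under more general outer constraints has been studied through adaptivity gaps~\cite{BSZ}. For deterministic monotone submodular maximization over $k$ matroids, Singer and Thiery~\cite{ST} obtain $(2-o(1))/k$ by local search.

The closest work is~\cite{HM}, and several of our ingredients appear there first. These are the conflict graph of parallel elements, a relaxation with a local distribution in each neighborhood, its use within the round-or-cut method of~\cite{CFLP}, and weight classes separated by gaps. So is the idea of fixing a random process of candidate sets in advance and contracting the part of a denser process in which sets depend on each other.

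Our local objects are adaptive policies rather than distributions over sets, and we enforce feasibility before each probe. We also replace the quadratic potential and descent of~\cite{HM} by a different selection rule, which gives a guarantee for every element. Its potential is the Caro--Wei expression~\cite{Caro,Wei}. The use of falling degrees goes back to Shearer~\cite{Shearer}, and the martingale viewpoint follows~\cite{ASW}. We use no result of~\cite{HM} except the hardness theorems above.

\section{Preliminaries}

We write $A+a$ for $A\cup\{a\}$ and $x(A)$ for $\sum_{a\in A}x_a$. For a set function $g$, we write $g(A\mid Z)=g(A\cup Z)-g(Z)$. We assume that $1/\eps\ge100$ is an integer. The notation $O_\eps$ hides constants that depend only on $\eps$. Until the final proof we assume $k\ge C\rho\ell$ for a sufficiently large $C=C(\eps)$.

\subsection{Matroids and polytopes}

For a matroid $\M$ with rank function $r$, let $\mathcal P(\M)=\{x\ge0: x(A)\le r(A)\ \forall A\}$. We discard elements that are loops in some input matroid. Repeated occurrences of an element are treated as distinct parallel copies.

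Put $\nul(A\mid Z)=|A|-r(A\mid Z)$. In any ordering of $A$, this is the number of elements spanned by $Z$ and their predecessors. If it is zero, $A$ is \emph{independent modulo} $Z$. If $A$ is independent, then $\nul(A\mid Z)\le r(Z)$.

A \emph{class} of $\M/Z$ is a parallel class of its non-loops. Given $x\in\mathcal P(\M)$, a class is \emph{heavy} if its $x$-mass exceeds $1+\eps$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
The loops and heavy classes of $\M/Z$ have total mass at most $2r(Z)/\eps$.
\end{lemma}
\begin{proof}
If $A$ is their union, then $x(A)\le r(A)\le r(Z)+x(A)/(1+\eps)$.
\end{proof}

\subsection{Submodular functions, items and buckets}\label{sec:items}

Let $v^*=\max_e p_ef(\{e\})$, so that $v^*\le\OPT\le nv^*$. An \emph{item} is a pair $a=(e,w_a)$, where $w_a$ is an integer power of $1+\eps$ with $\eps v^*/n\le p_ew_a\le v^*$. We treat $a$ as a copy of $e$, both in the matroids and in $f$. Put $p_a=p_e$ and $v_a=p_aw_a$.

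When a policy with current solution $S$ probes $e$, we round $f(e\mid S)$ down to a power $w$ of $1+\eps$. We say that the policy probes the item $(e,w)$, if this item exists.

A probe always \emph{uses} its item in the outer matroids, and uses it in the inner matroids if it succeeds. Let $\pi_a$ and $\pi'_a$ be the probabilities that a probe of $a$ is a major use and a minor use, respectively. Thus $(\pi_a,\pi'_a)$ is $(p_a,1)$ or $(1,p_a)$. Put $u_a=v_a/\pi_a$.

Let $G$ be a constant fixed below, and let $\Lambda=G^{1/\eps}$. Choose a residue modulo $1/\eps$, and delete all items with $u_a\in[G^i,G^{i+1})$ for some $i$ of that residue. The remaining items form a set $\A$ of polynomial size. Items that are not separated by a deleted interval form a \emph{bucket}. Number the nonempty buckets $\B_1,\B_2,\dots$ by decreasing $u$, and let $\bar u_b=\max_{a\in\B_b}u_a$.

Let $X_a$ be the probability that an optimal policy probes $a$. Rounding loses a factor $1+\eps$ of its value, probes without an item lose at most $\eps v^*$ more, and the best residue loses an $\eps$ fraction. For that residue,
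\[
\sum_{a\in\A}v_aX_a\ge(1-3\eps)\OPT.
\]

Finally, define
\[
\hat f(A)=\min_{A'\subseteq A}\{f(A')+w(A\setminus A')\}\qquad(A\subseteq\A).
\]
This standard convolution is monotone submodular, and can be evaluated by submodular minimization~\cite{Schrijver}. It satisfies $\hat f(A)\le\min\{f(A),w(A)\}$. If $A$ consists of items successfully probed by a policy, labeled as above, then submodularity gives $f(A')\ge w(A')$ for all $A'\subseteq A$. Hence $\hat f(A)=w(A)$.

\subsection{Overview of the rounding approach}

We build a conflict graph on each bucket. For every neighborhood in this graph we compute a short policy, which imitates a stretch of the optimal policy inside that neighborhood (Section~\ref{sec:relax}). We then run many short policies, mostly in simulation, and execute only a sparse selection of their probes.

A run centered next to an item $a$ threatens $a$ only once, however many items it collects. Suppose that a fraction $\alpha$ of the neighbors of another item $i$ are also neighbors of $a$. Then $i$ is collected through such a run with probability $\alpha$. The remaining effect of $i$ on $a$ is proportional to $\alpha(1-\alpha)\le1/4$, and this gives the constant (Section~\ref{sec:round}). Section~\ref{sec:matroids} shows that conflicts missed by the graph are negligible. Section~\ref{sec:final} treats the objective and the computation.

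We fix constants, which depend only on $\eps$, in the following order:
\begin{gather*}
H=\lceil 8\eps^{-1}\ln(1/\eps)\rceil,\quad \beta=\lceil e^{2H/\eps}\rceil,\quad J=16\eps^{-5},\quad c_0=\frac{2H\beta^2(2^J-1)}{\eps J},\\
\nu=\lceil 6c_0\eps^{-4}\rceil,\quad G=\frac{8(1+\nu)c_0^2}{\eps},\quad \delta=\frac{\eps}{10(1+\nu)c_0^2\Lambda}.
\end{gather*}
Let $L$ be an integer so large that $\sigma=\nu/L$ satisfies $6(\nu+2)^3c_0^2\Lambda\sigma\le\eps$. Put
\[
\eta=\frac Lk,\quad \gamma=\frac{c_0}{\sigma k},\quad T=\lceil 3H\eps^{-6}+6k\gamma|\A|\rceil,\quad \tau=\frac{H}{kT},\quad\lambda=\frac\gamma T .
\]

\section{A relaxation by short policies}\label{sec:relax}

\subsection{Stars}

Let $\M_1,\dots,\M_k$ be the major matroids. A \emph{plan} consists of a vector $X\in\mathbb R_{\ge0}^{\A}$, a set $Z_{b,j}\subseteq\A$ for each bucket $b$ and each $j\le k$, and a vector $q$ described below. Put $x_a=\pi_aX_a$. We require that $x$ lie in every major matroid polytope, and that $(\pi'_aX_a)_a$ lie in every minor one.

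Let $W=\sum_av_aX_a=\sum_au_ax_a$ and $R_b=x(\B_1\cup\dots\cup\B_b)$. We have $\bar u_b\le\Lambda u_a$ for $a\in\B_b$, and $\bar u_b\le G^{b'-b}u_a$ for $a\in\B_{b'}$ with $b'<b$. Therefore
\begin{equation}\label{eq:buckets}
\sum_b\bar u_bR_{b-1}\le 2W/G,\qquad \sum_b\bar u_bR_b\le2\Lambda W.
\end{equation}

An item of $\B_b$ is \emph{good} if it lies in a light class of $\M_j/Z_{b,j}$ for every $j$. Two good items of $\B_b$ are \emph{adjacent} if they share a class of some $\M_j/Z_{b,j}$. Let $N(a)$ be the set of items adjacent to $a$. Then $a\in N(a)$ and $x(N(a))\le(1+\eps)k$.

We define an indexed family of weighted sets, called \emph{stars}. Each good item $c$ with $x_c>0$ is the \emph{center} of the star $U=N(c)$, which has weight $\omega_U=x_c/(2k)$. Each good item $a$ also has a star $\{a\}$, with no center and weight $\eps/2$. The stars containing any one item have total weight at most $1$.

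\subsection{The constraints}

A \emph{history} of a star $U$ is a sequence of major uses of items of $U$, each recorded with its outcome. We write $h^+$ for the successful probes in a history $h$. They are also minor uses.

For each history $h$ of length less than $L$ and each $a\in U$, there is a variable $q_U(h,a)\ge0$. There is also a variable $m_U(\emptyset)\ge0$. Together these form the vector $q$. If $h$ is $h_0$ followed by $a$ with outcome $o$, we abbreviate $m_U(h)=q_U(h_0,a)\Pr[o]$. For every star we impose
\begin{align}
\sum_hq_U(h,a)&=X_a\quad(a\in U),\label{eq:marg}\\
\sum_a\pi_aq_U(h,a)&\le m_U(h),\label{eq:flow}\\
m_U(\emptyset)&\le 1/\eta+x(U)/L.\label{eq:count}
\end{align}
In particular, $m_U(\emptyset)\le3k/L$.

The remaining constraints say that no set $Z\subseteq\A$ does more damage than its rank or value allows. For every $Z$ and every major matroid,
\begin{equation}\label{eq:major}
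\sum_U\omega_U\sum_h\ \sum_{a\in U\cap\spn(Z\cup h)}\pi_aq_U(h,a)\le r(Z).
\end{equation}
For every $Z$ and every minor matroid,
\begin{equation}\label{eq:minor}
\sum_U\omega_U\sum_h\Delta_{U,h}(Z)\le r(Z),
\end{equation}
where
\[
\Delta_{U,h}(Z)=\max_{A\subseteq U}\Big\{\sum_{a\in A}\pi'_aq_U(h,a)-\eta\, m_U(h)\,r(A\mid Z\cup h^+)\Big\}\ge0 .
\]
Finally, for every $Z$,
\begin{equation}\label{eq:obj}
\sum_U\omega_U\sum_{h,a}p_aq_U(h,a)\big(w_a-\hat f(a\mid Z\cup h^+)\big)\le\hat f(Z).
\end{equation}
For fixed stars and weights, these conditions amount to linear inequalities in $(X,q)$. For a given $Z$ they can be separated in polynomial time by submodular minimization.

\begin{lemma}\label{lem:valid}
Fix any weighted family of sets $U\subseteq\A$ such that the sets containing each item have total weight at most $1$. If $X$ is the vector of probe probabilities of a feasible policy, then \eqref{eq:marg}--\eqref{eq:obj} have a solution $q$.
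\end{lemma}
\begin{proof}
Run the policy. For each $U$, flag each probe of an item of $U$ independently with probability $\eta$. Cut the flagged probes into consecutive \emph{pieces}. A piece is closed after its $L$th major use, and the next one is opened at once. The current history of $U$ is the sequence of major uses in its open piece.

Let $\eta q_U(h,a)$ be the expected number of flagged probes of $a$ made at history $h$. Let $\eta m_U(\emptyset)$ be the expected number of pieces opened. The outcome of a probe is independent of the past, so $\eta m_U(h)$ is the expected number of pieces that reach $h$. This gives \eqref{eq:marg}--\eqref{eq:count}. The flag of a probe is independent of the past and of its outcome. Hence $q_U(h,a)$ is also the expected number of all probes of $a$, flagged or not, made while the current history of $U$ is $h$.

Fix a matroid and a set $Z$. Call a use \emph{lost} if it is spanned by $Z$ and the earlier uses. The uses form an independent set, so at most $r(Z)$ are lost. Every use counted in \eqref{eq:major} is lost, and is counted with total weight at most $1$. This proves \eqref{eq:major}.

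Now consider one stay of a piece at history $h$. The minor uses made during the stay that are not lost are independent modulo $Z\cup h^+$. So at most $r(A\mid Z\cup h^+)$ of them lie in $A$. Thus $\Delta_{U,h}(Z)$ is at most the expected number of lost uses of items of $U$ made at history $h$. Summing proves \eqref{eq:minor}.

Finally, let $S$ be the set of successful items, and let $S_a$ be those before $a$. A success $a$ contributes at most $\hat f(a\mid S_a)-\hat f(a\mid Z\cup S_a)$ to the left side of \eqref{eq:obj}. These terms sum to $\hat f(S)-\hat f(S\mid Z)\le\hat f(Z)$.
\end{proof}

\subsection{The virtual process}

Suppose that $q$ satisfies \eqref{eq:marg}--\eqref{eq:count}, and also \eqref{eq:major} and \eqref{eq:minor} for $Z=\emptyset$. We call these the \emph{basic constraints}.

A \emph{run} of a star $U$ starts at the empty history and makes repeated \emph{trials}. At history $h$, put
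\[
n_U(h)=m_U(h)+\sum_a(1-\pi_a)q_U(h,a).
\]
A trial probes $a$ with probability $q_U(h,a)/n_U(h)$, and stops the run with the remaining probability. This is well defined by \eqref{eq:flow}. Every probe gets a fresh random outcome. A major use is appended to $h$, and any other probe leaves $h$ unchanged. The run also stops after $L$ major uses.

A trial ends the stay at $h$ with probability $m_U(h)/n_U(h)$. By induction, the run reaches $h$ with probability $m_U(h)/m_U(\emptyset)$. In expectation it makes $q_U(h,a)/m_U(\emptyset)$ probes of $a$ there. By \eqref{eq:major}, its major uses are distinct items. By \eqref{eq:minor}, a stay has at most $1+\eta n$ trials in expectation.

The \emph{virtual process} has $T$ independent, identically distributed \emph{steps}. A step chooses the star $U$ and the \emph{scale} $s\in\{\sigma,\sigma/2,\dots,\sigma/2^{J-1}\}$ with probability
\begin{equation}\label{eq:step}
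\frac{2\beta^2\tau}{\eps Js}\,\omega_Um_U(\emptyset),
\end{equation}
and performs a run of $U$. Summed over $s$, this probability is $\lambda\omega_Um_U(\emptyset)$. By the choice of $T$, the sum over $U$ is at most $1$. With the remaining probability the step is idle.

In expectation, a step makes $\lambda\omega_Uq_U(h,a)$ probes of $a$ at history $h$ of $U$, and at most $\lambda X_a$ probes of $a$ in total. Let $\Gamma_t$ be the set of major uses of step $t$, so $|\Gamma_t|\le L$.

\section{Probing with pairwise conflicts}\label{sec:round}

We can now describe the policy. It first draws the star and scale of every step, and then treats the buckets in the order $\B_1,\B_2,\dots$. For the good items of the current bucket it keeps weights $y_a$, initially equal to $x_a$. Put $d(a)=y(N(a))+\eps k$. For $t=1,\dots,T$ it does the following.

\begin{enumerate}
\item If the star $U$ of step $t$ lies in the current bucket, perform its run. Each probe, of an item $a$ say, draws an independent uniform number in $[0,1]$. The probe is \emph{marked} if this number is at most $\sigma$. It is \emph{picked} if the number is at most $s\theta_{U,a}$, where $s$ is the scale and
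\[
\theta_{U,a}=\frac{\eps k}{\beta^2 d(a)}\cdot\frac{y_a}{x_a}\cdot\frac{y_c}{x_c}.
\]
Here $c$ is the center of $U$. The last factor is omitted if $U$ has no center.

\item Let $\mathcal E_a$ be the event that a picked major use of step $t$ lies in $N(a)$. Let $\kappa_a$ be the probability of this event for a freshly drawn step, given $y$. Replace every $y_a$ by
\[
y'_a=y_a\Big(1-\frac{\tau d(a)}4\Big)\frac{\mathbf 1[\neg\mathcal E_a]}{1-\kappa_a}.
\]

\item Recompute $d$, and set $y_a=0$ for all $a$ with $d(a)>k/\eps$.
\end{enumerate}

A picked probe is \emph{executed}, that is, its element is really probed, if it passes two tests.
\begin{itemize}
\item \emph{Major test:} in no major matroid is its item spanned by the earlier picked major uses.
\item \emph{Minor test:} in no minor matroid is its item spanned by the earlier minor uses of the virtual process.
\end{itemize}
The outcomes of all other probes are simulated.

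The tests make the policy feasible, and they prevent any element from being really probed twice. Every outcome is therefore a fresh coin. So the runs have the law of the virtual process, and are independent of the uniform numbers. Note that picks and tests are decided before the outcome of the probe.

Fix the weights at the start of a step, and suppose $y\le\beta x$. Then $\theta_{U,a}\le1$, so picked probes are marked. By \eqref{eq:marg} and \eqref{eq:step}, the expected number of picked major uses of $a$ in the step is
\begin{equation}\label{eq:rate}
\frac{2\beta^2\tau}{\eps}\,x_a\sum_{U\ni a}\omega_U\theta_{U,a}
=\tau y_a\Big(\sum_{c\in N(a)}\frac{y_c}{d(a)}+\frac{\eps k}{d(a)}\Big)=\tau y_a .
\end{equation}
The star with center $c$ contributes the fraction $y_c/d(a)$ of this. If $y_a>0$, it follows that $\kappa_a\le\tau d(a)\le\tau k/\eps$. So a weight grows by a factor of at most $e^{2\tau k/\eps}$ per step, and $y\le\beta x$ holds throughout.

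The probabilities $\kappa_a$ are explicit sums over polynomially many histories. We may also round each weight down by a relative error $\tau^2k^2$ in every step. The slack in Lemma~\ref{lem:select} absorbs this error, so the policy runs in expected polynomial time.

Let $\kappa_{ag}$ be the probability of $\mathcal E_a\cap\mathcal E_g$ given $y$.

\begin{lemma}\label{lem:key}
If $y_a>0$, then
\[
\sum_{g\in N(a)}y_g\kappa_{ag}\le\frac\tau4\sum_{g\in N(a)}y_gd(g)+\tau\eps^3k^2 .
\]
\end{lemma}
\begin{proof}
Fix $g\in N(a)$ with $y_g>0$. The probability that the step chooses a star with center in $N(a)$ is at most
\[
\lambda\cdot\frac{x(N(a))}{2k}\cdot\frac{3k}L\le\frac{3c_0\tau k}{H\nu}\le\frac{\tau\eps^4k}2 .
\]

Now condition on any other star $U$, on the scale $s$, and on the set $\Gamma$ of major uses. Each $i\in\Gamma$ is picked independently with probability $s\theta_{U,i}$. Let $\alpha$ be the larger of the sums of $\theta_{U,i}$ over $\Gamma\cap N(a)$ and over $\Gamma\cap N(g)$. For both events to occur, either a common neighbor is picked, or there are two distinct picks, one in each neighborhood. So the conditional probability is at most
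\[
s\sum_{i\in\Gamma\cap N(a)\cap N(g)}\theta_{U,i}\ +\ \min\{1,s\alpha\}^2 .
\]

Put $z_i=y(N(a)\cap N(i))$. By \eqref{eq:rate}, the first term contributes
\[
\tau\sum_{i\in N(a)\cap N(g)}y_i\big(1-z_i/d(i)\big)
\]
to $\kappa_{ag}$. For the second term, recall that \eqref{eq:step} weights the scale $s$ by $1/(Js)$. The scales are dyadic, so for $\alpha>0$,
\[
\sum_s\frac{\min\{1,s\alpha\}^2}{Js}=\frac\alpha J\sum_s\min\Big\{s\alpha,\frac1{s\alpha}\Big\}\le\frac{4\alpha}J .
\]
By \eqref{eq:rate} again, the second term contributes at most
\[
\frac{4\tau}J\big(y(N(a))+y(N(g))\big)\le\frac{8\tau k}{\eps J}=\frac{\tau\eps^4k}2 .
\]
Multiply by $y_g$ and sum over $g\in N(a)$. Since $y(N(a))\le k/\eps$, we obtain
\[
\sum_{g\in N(a)}y_g\kappa_{ag}\le\tau\sum_{i\in N(a)}y_i\,z_i\Big(1-\frac{z_i}{d(i)}\Big)+\tau\eps^3k^2 .
\]
The lemma follows from $z(1-z/d)\le d/4$.
\end{proof}

\begin{lemma}\label{lem:select}
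Picked major uses from different steps are never adjacent. The expected number of picked major uses of a good item $a$ is at least $(4-48\eps)x_a/k$.
\end{lemma}
\begin{proof}
A picked major use sets the weights of all its neighbors to zero. This proves the first claim.

For the second, we follow the potential $\Phi=y_a/d(a)$. Consider a step with $y_a>0$, and let $d'$ denote $d$ computed from $y'$. We have
\[
\Pr[\neg\mathcal E_a\cap\neg\mathcal E_g]\le(1-\kappa_a)(1-\kappa_g)+\kappa_{ag}.
\]
Hence, for $g\in N(a)$,
\[
\Ex[y'_g\mid\neg\mathcal E_a]\le y_g\Big(1-\frac{\tau d(g)}4+\kappa_{ag}+3\Big(\frac{\tau k}\eps\Big)^2\Big).
\]
Sum over $g$, and use Lemma~\ref{lem:key} and $\tau k\le\eps^6/3$. This gives
\[
\Ex[d'(a)\mid\neg\mathcal E_a]\le d(a)+2\tau\eps^3k^2 .
\]
By Jensen's inequality and $d(a)\ge\eps k$,
\[
\Ex\Big[\frac{y'_a}{d'(a)}\Big]\ge\frac{y_a(1-\tau d(a)/4)}{d(a)+2\tau\eps^3k^2}\ge\Phi-\Big(\frac14+2\eps\Big)\tau y_a .
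\]
By \eqref{eq:rate}, the expected drop in $\Phi$ from the update is at most $1/4+2\eps$ times the expected number of picked major uses of $a$.

Rule 3 lowers $\Phi$ only when it sets $y_a$ itself to zero, and then by at most $\eps y_a/k$. Since $y_a$ is a nonnegative supermartingale, the expected total loss from this rule is at most $\eps x_a/k$.

At the end we have $\Ex[y_a]\le x_a(1-\tau\eps k/4)^T\le\eps^2x_a$, so $\Ex[\Phi]\le\eps x_a/k$. At the start, $\Phi\ge x_a/((1+2\eps)k)$. The expected number of picked major uses of $a$ is therefore at least
\[
\frac{1-4\eps}{1/4+2\eps}\cdot\frac{x_a}k\ge(4-48\eps)\frac{x_a}k.\qedhere
\]
\end{proof}

\section{From pairwise conflicts to matroids}\label{sec:matroids}

We next show that few picked probes fail a test. This requires conditions on the plan that can be checked by sampling.

\subsection{Certified plans}

Whenever a bucket $b$ is fixed, we treat the steps of later buckets as idle. Fix also a major matroid $\M_j$. For a set $I$ of steps, call $t\in I$ \emph{tangled in} $I$ if $\Gamma_t$ meets a circuit of $\M_j/Z_{b,j}$ contained in $\bigcup_{i\in I}\Gamma_i$. Let $Y_j^I$ be the union of the sets $\Gamma_t$ over the tangled steps, and put $Z^I_j=Z_{b,j}\cup Y_j^I$. Three properties follow from the definition.
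\begin{itemize}
\item The set $Z_j^I$ grows with $I$.
\item Removing an untangled step from $I$ does not change $Z_j^I$.
\item The major uses of all untangled steps together are independent modulo $Z_j^I$.
\end{itemize}

An ordered pair $(a,a')$ of items has \emph{mass} $x_ax_{a'}$. It is \emph{new} for $j$ and $I$ if $a,a'\in\B_b$ share a light class of $\M_j/Z_j^I$ but no class of $\M_j/Z_{b,j}$.

Put $\zeta=3Lk\gamma^2/\delta=O_\eps(1/k)$. A sample of $T-2$ steps, indexed by $I$, is a \emph{refinement} for $b$ if $\sum_j|Y_j^I|\le\zeta R_b$ and the mass of new pairs, summed over $j$, exceeds $\delta kR_b$.

A plan satisfying the basic constraints is \emph{certified} if the following hold for every $b$.
\begin{enumerate}
\item[(C1)] $\sum_j|Z_{b,j}|\le4\zeta R_b/\delta$.
\item[(C2)] For a sample of $T-1$ steps, indexed by $I$, each of the following is violated with probability at most $k^{-2}$:
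\begin{itemize}
\item constraint \eqref{eq:major} for $\M_j$, with $Z=Z_{b,j}\cup\bigcup_{t\in I}\Gamma_t$;
\item constraint \eqref{eq:major} for $\M_j$, with $Z=Z^I_j$;
\item constraint \eqref{eq:minor} for a minor matroid, with $Z$ the minor uses of the sample;
\item constraint \eqref{eq:obj}, with $Z$ the successes of the sample.
\end{itemize}
\item[(C3)] A sample of $T-2$ steps is a refinement with probability at most $\delta$.
\end{enumerate}

Fix a certified plan. The stars of the first $b$ buckets never contribute more than $R_b$ to the left side of \eqref{eq:major}. So for $t\notin I$ and either of the first two sets $Z$ in (C2),
\begin{equation}\label{eq:null}
\Ex[\nul_j(\Gamma_t\mid Z)]\le\lambda\big(\Ex[r_j(Z)]+R_b/k^2\big).
\end{equation}
The steps have at most $\gamma R_b$ major uses in expectation. For large $k$, (C1) and \eqref{eq:null} therefore give
\begin{equation}\label{eq:nullsum}
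\sum_j\Ex\Big[\nul_j\Big(\Gamma_t\Bigm| Z_{b,j}\cup\bigcup_{i\ne t}\Gamma_i\Big)\Big]\le3\lambda k\gamma R_b .
\end{equation}
A tangled step has positive nullity here. Hence, for every $I$,
\begin{equation}\label{eq:tangled}
\sum_j\Ex|Y_j^I|\le3Lk\gamma^2R_b=\delta\zeta R_b .
\end{equation}
By Markov's inequality, the size condition in the definition of a refinement fails with probability at most $\delta$. The new pairs always have total mass at most $2kR_b$. With (C3), we conclude that for $|I|=T-2$,
\begin{equation}\label{eq:new}
\sum_j\Ex[\text{mass of the pairs new for $j$ and $I$}]\le5\delta kR_b .
\end{equation}

\subsection{The major matroids}

We measure a set of probes by its \emph{value}, the sum of $v_a$ over its members.

\begin{lemma}\label{lem:major}
The picked probes that fail the major test have expected value at most $4\eps W/k$.
\end{lemma}
\begin{proof}
Fix $b$ and $j$. Write $Z_t$ for $Z_j^I$ when $I$ consists of all steps except $t$, and $Z_{tu}$ when both $t$ and $u$ are left out. Let $\hat\Gamma_t$ be the marked part of $\Gamma_t$. Call step $t$ \emph{bad} if one of the following holds in $\M_j/Z_t$.
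\begin{enumerate}
\item[(a)] $\Gamma_t$ is dependent, or meets a heavy class.
\item[(b)] Some circuit of marked major uses meets $\Gamma_t$ and has at least two members outside $\Gamma_t$.
\item[(c)] A member of $\hat\Gamma_t$ shares a light class with a member of some $\hat\Gamma_u$, $u\neq t$, and this pair is new or has a member in a bucket before $\B_b$.
\end{enumerate}

\emph{The picked major uses of the steps that are not bad are independent in $\M_j$.}
Suppose they contain a circuit, and let it meet $\Gamma_t$. It contains a circuit $D$ of $\M_j/Z_t$ that meets $\Gamma_t$. Since (a) and (b) fail, $D$ has exactly one member $a'$ outside $\Gamma_t$, say in $\Gamma_u$.

If $|D|=2$, then since (a) and (c) fail, its members are adjacent items of $\B_b$. This contradicts Lemma~\ref{lem:select}. So $|D|\ge3$.

As $a'$ is not a loop modulo $Z_t$, step $u$ is untangled among the steps other than $t$. Thus $Z_t=Z_{tu}\subseteq Z_u$. If $t$ is tangled among the steps other than $u$, then $\Gamma_t\subseteq Z_u$. In that case $Z_u$ spans $a'$, and $u$ is bad by (a). Otherwise $Z_u=Z_{tu}=Z_t$, and $D$ makes $u$ bad by (b). Both cases are contradictions.

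It follows that at most $\sum_{t\text{ bad}}|\hat\Gamma_t|$ picked major uses in $\B_b$ fail the test in $\M_j$. We bound the expectation of this quantity, summed over $j$, for each cause separately.

\emph{Cause (a).} This event does not depend on the marks, and the expected size of $\hat\Gamma_t$ given $\Gamma_t$ is at most $\sigma L=\nu$. By \eqref{eq:null} and Lemma~\ref{lem:heavy}, the event has probability at most
\[
\lambda\big((1+2/\eps)\Ex|Z_t|+R_b/k^2\big).
\]
By (C1) and \eqref{eq:tangled}, the sum of $\Ex|Z_t|$ over $j$ is $O_\eps(R_b/k)$. Since $T\lambda=\gamma=O_\eps(1/k)$, the total contribution is $O_\eps(R_b/k^2)$.

\emph{Cause (b).} Condition on all runs and on $\hat\Gamma_t$. Let $F$ be the union of the sets $\Gamma_u$ over the steps $u$ that are untangled among the steps other than $t$. Let $\mathcal N$ be the restriction of $\M_j/Z_t$ to $\hat\Gamma_t\cup F$. Since $F$ is independent in $\mathcal N$, every contraction of $\mathcal N$ has nullity at most $|\hat\Gamma_t|$.

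A circuit $D$ as in (b) is a circuit of $\mathcal N$. The set $D\setminus\hat\Gamma_t$ is dependent in $\mathcal N/\hat\Gamma_t$, so it has a member $a'$ outside a fixed basis of that matroid. There are at most $|\hat\Gamma_t|$ choices for $a'$. Likewise, the nonempty set $D\setminus(\hat\Gamma_t+a')$ is dependent in $\mathcal N/(\hat\Gamma_t+a')$. So it contains one of at most $|\hat\Gamma_t|$ elements determined by $a'$. Both elements must be marked. Hence (b) has conditional probability at most $\sigma^2|\hat\Gamma_t|^2$.

Moreover, (b) requires $\hat\Gamma_t$ to be dependent modulo $Z_t\cup F=Z_{b,j}\cup\bigcup_{i\ne t}\Gamma_i$. So, given the runs, $\hat\Gamma_t$ must meet a fixed subset of $\Gamma_t$ of size $\nul_j(\Gamma_t\mid Z_t\cup F)$. Given that one particular element is marked, $|\hat\Gamma_t|$ is dominated by $1+\mathrm{Bin}(L,\sigma)$. This variable has third moment at most $(\nu+2)^3$. By \eqref{eq:nullsum}, the total contribution is at most
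\[
\sigma^3(\nu+2)^3\cdot3k\gamma^2R_b=3(\nu+2)^3c_0^2\sigma R_b/k .
\]

\emph{Cause (c).} Here $u$ is untangled, so $Z_t=Z_{tu}$. The set $Z_{tu}$ is independent of $\Gamma_t$ and $\Gamma_u$. A given pair $(a,a')$ lies in $\Gamma_t\times\Gamma_u$ with probability at most $\lambda^2x_ax_{a'}$. Both members are then marked with probability $\sigma^2$, and given this, $\Ex|\hat\Gamma_t|\le1+\nu$. For each $j$, the pairs in a light class with a member in a bucket before $\B_b$ have mass at most $4R_{b-1}$. By \eqref{eq:new}, the total contribution is at most
\[
(1+\nu)(\sigma\gamma)^2(4kR_{b-1}+5\delta kR_b)=(1+\nu)c_0^2(4R_{b-1}+5\delta R_b)/k .
\]

Picks and tests precede outcomes. So the expected value of the failing picked probes equals the expected sum of $u_a$ over those that are major uses. Multiply the three bounds by $\bar u_b$ and sum over $b$. By \eqref{eq:buckets} and the choice of $G$, $\delta$ and $\sigma$, the result is at most $3\eps W/k+O_\eps(W/k^2)$.
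\end{proof}

\subsection{The minor matroids}

\begin{lemma}\label{lem:minor}
The marked probes that fail the minor test have expected value $O_\eps(\rho\ell W/k^2)$.
\end{lemma}
\begin{proof}
The minor test does not depend on the marks. We bound the value of all virtual probes that fail it in one minor matroid by $O_\eps(\rho W/k^2)$. Recall that $\gamma$ and $\eta L$ are $O_\eps(1/k)$, and that all virtual probes together have expected value at most $\gamma W$.

\emph{Partition matroids.} Let $A$ be a set of items of rank at most $c$. Consider a probe of $a$ at history $h$ of $U$, and count the earlier minor uses in $A$ other than those in $h^+$. The other steps contribute at most $\gamma c$ in expectation.

The same run contributes only probes that left the history unchanged. These exist only when the minor matroids are the outer ones, so that $\pi'\equiv1$. The run is a Markov chain on histories. Therefore, on average over the probes of $a$ at $h$, the number of such probes is
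\[
\sum_{h_1}\ \sum_{a'\in A\cap U}\frac{(1-\pi_{a'})q_U(h_1,a')}{m_U(h_1)}\le L\eta c .
\]
Here $h_1$ ranges over the at most $L$ prefixes of $h$, and the inequality is \eqref{eq:minor} with $Z=\emptyset$.

The same constraint shows that $h^+$ does not span $a$. Suppose the part containing $a$ has capacity $c$ and contains $i$ members of $h^+$. Then $i\le\min\{L,c-1\}$. The probe can fail only if the uses counted above include a copy of its element, or at least $c-i$ members of its part. By Markov's inequality, this happens to a fraction at most
\[
(\gamma+\eta L)\Big(1+\frac c{c-i}\Big)\le(\gamma+\eta L)(L+2)
\]
of these probes. The claimed bound follows.

\emph{Arbitrary matroids.} Fix $b$, and let $R'_b$ be the sum of $\pi'_aX_a$ over the first $b$ buckets. The number of failing minor uses in $\B_b$ is at most the nullity of all minor uses in those buckets. To bound this nullity, consider a step $t$ and let $Z$ be the minor uses of the other steps. We count the minor uses of step $t$ that are spanned by $Z\cup V$, where $V$ is the set of earlier minor uses of the same run.

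A trial at history $h$ produces such a use with probability at most
\[
\frac{\eta\, m_U(h)|V|+\Delta_{U,h}(Z)}{n_U(h)}.
\]
Recall that $m_U(h)/n_U(h)$ is the probability that the trial ends a stay, and that a run has at most $L$ stays. So each minor use adds at most $\eta L$, in expectation, to the first terms of later trials.

A step makes $\lambda\omega_Un_U(h)$ trials at $(U,h)$ in expectation. So the second terms sum to $\lambda\sum_{U,h}\omega_U\Delta_{U,h}(Z)$, over the stars of the first $b$ buckets. This is always at most $\lambda R'_b$. By (C2), its expectation is at most $\lambda(\gamma+k^{-2})R'_b$.

Summing over $t$, the expected nullity is at most $\gamma(\eta L+2\gamma)R'_b$. In expectation, each failing minor use of an item $a\in\B_b$ accounts for value $v_a/\pi'_a$. By the definition of $\rho$, we have $(v_a/\pi'_a)R'_b\le\rho\,\bar u_bR_b$. Summing over $b$ with \eqref{eq:buckets} completes the proof.
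\end{proof}

\section{Submodular stochastic probing}\label{sec:final}

\begin{lemma}\label{lem:value}
On a certified plan, the policy obtains $\Ex[f(S)]\ge(4-53\eps)W/k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:heavy} and (C1), the items of $\B_b$ that are not good have mass $O_\eps(R_b/k)$. By \eqref{eq:buckets}, all such items contribute $O_\eps(W/k)$ to $W$. Regard $S$ as the set of items of the successful executed probes. Then $\Ex[w(S)]$ is the expected value of the executed probes. Lemmas~\ref{lem:select}, \ref{lem:major} and \ref{lem:minor} give
\[
\Ex[w(S)]\ge(4-52\eps)W/k-O_\eps(\rho\ell W/k^2).
\]

For a virtual probe of $a$ at history $h$, let $Z$ be the set of successes of the other steps. Its \emph{deficit} is $w_a-\hat f(a\mid Z\cup h^+)\ge0$. All members of $S$ that precede this probe lie in $Z\cup h^+$. By submodularity, $\hat f(S)$ is at least $w(S)$ minus the total deficit of the successful virtual probes.

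The left side of \eqref{eq:obj} never exceeds $W$, and $\Ex[\hat f(Z)]\le\Ex[w(Z)]\le\gamma W$. By (C2) for the last bucket, the expected total deficit is at most $\gamma(\gamma+k^{-2})W=O_\eps(W/k^2)$. Since $f(S)\ge\hat f(S)$ and $k\ge C\rho\ell$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:compute}
In expected polynomial time we can compute a plan that satisfies the basic constraints, has $W\ge(1-4\eps)\OPT$, and is certified with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
We try every residue from Section~\ref{sec:items} and every target $V=(1+\eps)^iv^*/2\le nv^*$ with $i\ge0$. We keep the plan found with the largest $W$.

For a given choice, let $P^*$ be the set of probe vectors $X$ of feasible policies with $\sum_av_aX_a\ge V$. It is a polytope whose vertices have polynomial encoding length. It is nonempty for some choice with $V\ge(1-4\eps)\OPT$.

We use the ellipsoid method in the following standard form~\cite{GLS}. Suppose that an oracle, given a point, either declares success or returns an inequality separating the point from such a polytope. Then after polynomially many calls it has declared success, or the inequalities it returned have no common solution.

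Our oracle for $P^*$ first checks nonnegativity, the target and the matroid polytopes. If $X$ passes, it sets all $Z_{b,j}=\emptyset$ and repeats the following two operations.
\begin{enumerate}
\item Form the stars. Run a second ellipsoid method on $q$ for the system \eqref{eq:marg}--\eqref{eq:obj}. At each candidate, check the basic constraints. Then draw polynomially many samples of each set $Z$ in (C2) and check the corresponding constraint. Return any violated inequality, and accept $q$ if there is none.
\item For each $b$, draw polynomially many samples of $T-2$ steps. If one is a refinement for some $b$, replace $Z_{b,j}$ by $Z^I_j$ for all $j$ and return to operation 1. Otherwise output the plan.
\end{enumerate}

Suppose operation 1 accepts no $q$. It has then found polynomially many linear inequalities in $(X,q)$ that have no solution $q$ for the current $X$. Hold the stars and their weights fixed. By Lemma~\ref{lem:valid}, the same inequalities have a solution for every $X\in P^*$. Farkas' lemma now gives an inequality separating $X$ from $P^*$, and the oracle returns it.

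It remains to bound the number of refinements of a bucket $b$. Let $\Pi$ be the mass of the pairs in $\B_b$ that share a light class of $\M_j/Z_{b,j}$, summed over $j$. Then $0\le\Pi\le(1+\eps)kR_b$. A refinement adds new pairs of mass more than $\delta kR_b$. It removes only pairs whose items become loops or fall in a heavy class.

During the first $\lfloor4/\delta\rfloor+1$ refinements we have $\sum_j|Z_{b,j}|=O_\eps(R_b/k)$. By Lemma~\ref{lem:heavy}, the removed mass is then $O_\eps(R_b/k)$. So for large $k$, each of these refinements raises $\Pi$ by more than $\delta kR_b/2$. There are thus at most $4/\delta$ of them. This bounds the running time and proves (C1).

The whole procedure examines polynomially many candidates. If a candidate violates (C2) or (C3), each relevant sample detects this with probability at least $\min\{k^{-2},\delta\}$. With polynomially many samples per test, the probability that any such candidate is accepted is at most $\eps$.
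\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k<C\rho\ell$, the algorithm of~\cite{ASW} obtains $\Omega(1/(k+\ell))\,\OPT$. This is enough after enlarging the constant in the theorem.

Otherwise, compute a plan by Lemma~\ref{lem:compute} and run the policy of Section~\ref{sec:round}. It is always feasible, and Lemma~\ref{lem:value} gives
\[
\Ex[f(S)]\ge(1-\eps)(1-4\eps)\,\frac{4-53\eps}k\,\OPT\ge\frac{4-73\eps}k\,\OPT .
\]
Rescaling $\eps$ proves the theorem.
\end{proof}

\end{document}
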